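# Naive submersions are submersions: a proof by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner proved that a map from a locally convex manifold to a Banach manifold is a submersion if its tangent maps have continuous linear right inverses. We give a short, self-contained proof for all the differentiability classes in his theorem. A small Banach-valued perturbation of the identity is a homeomorphism onto an open set, and its difference quotient defines another such perturbation. One induction, starting at continuity, therefore gives every order of differentiability of the inverse. We also reprove Glöckner's immersion theorem and his theorem on homogeneous spaces, the latter without Frobenius theorems and without his regularity hypothesis.

## 1. Introduction

Throughout, either $\mathbb K=\mathbb R$ and $r\in\{1,2,\dots,\infty,\omega\}$, or $\mathbb K=\mathbb C$ and $r=\omega$. Here $C^\omega$ means analytic. Manifolds are Hausdorff and modelled on Hausdorff locally convex $\mathbb K$-vector spaces, which need not be complete or metrizable.

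A $C^r$ map $f\colon M\to N$ is a **submersion** if, in suitable charts around each point, it is the restriction of a continuous linear map having a continuous linear right inverse. It is a **naive submersion** if each $T_xf$ has a continuous linear right inverse. The main theorem of [1] is the following. We keep the lettering of that paper.

**Theorem A.** *Suppose that $N$ is a Banach manifold and $r\ge2$, or that $N$ is finite-dimensional. A $C^r$ map $f\colon M\to N$ is a submersion if and only if it is a naive submersion.*

### Previous proofs

The proof in [1] quotes an inverse function theorem with parameters in a locally convex space, which contains all the analysis. Related theorems in other differential calculi are due to Hiltunen [6] and Teichmann [7]. I know of two routes to that theorem in the present setting.

* Glöckner [2, Theorem 2.3] uses the classical Banach inverse function theorem, differentiability of operator-valued derivatives, and smoothness of operator inversion. For finite $r$ and infinite-dimensional targets, this loses one derivative.
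* Glöckner [3] avoids the loss. He combines a quantitative Lipschitz inverse function theorem with a theorem on $C^k$ dependence of fixed points on parameters. The 2026 monograph of Glöckner and Neeb follows this route: [4, Theorem 2.3.34] is deduced from Proposition 2.3.27, Theorem 2.3.32 and Lemma 2.3.35 there.

The second is the simplest previous route known to me that gives the full result.

### What is new

The contribution is the proof of Lemma 1 below, which replaces both the Lipschitz inverse function theorem and the theorem on dependence of fixed points. The usual approach treats continuity, first differentiability and higher differentiability separately. We state the lemma for arbitrary open sets, with no product structure, and this has two effects.

1. **Continuity needs no separate argument.** Every open subset again satisfies the hypothesis. So proving that the image is open also proves that the inverse is continuous.
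2. **First differentiability needs no separate argument.** The difference quotient, on its whole natural domain, again satisfies the hypothesis. So the step from $C^0$ to $C^1$ is the same formal step as all the later ones.

There is no remainder estimate, no convergence argument for derivatives or difference quotients of iterates, and no Neumann series. Beyond elementary calculus, the only theorem used is that a contraction of a closed ball in a Banach space has a fixed point.

The contraction argument itself is classical. The idea that the difference quotient of a fixed point solves another contraction equation is also not mine. I recall it from the treatment of higher derivatives in [3], where the $C^1$ case is proved separately. The passage to real analytic maps by complexification is standard, as in [2].

Section 3 contains the whole proof of Theorem A. Sections 4 and 5 derive other results of [1] from the same argument.

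## 2. Conventions

We use the definition of $C^k$ maps from [5], as does [1]. For $U$ open in a locally convex space $E$, put
$$U^{[1]}=\{(x,v,t)\in U\times E\times\mathbb K: x+tv\in U\}.$$
This set is open in $E\times E\times\mathbb K$. A map $f$ from $U$ to a locally convex space is $C^0$ if it is continuous. It is $C^{k+1}$ if it is continuous and
$$f^{[1]}(x,v,t)=\frac{f(x+tv)-f(x)}{t}\qquad(t\ne0)$$
extends to a $C^k$ map on $U^{[1]}$. It is $C^\infty$ if it is $C^k$ for all $k$.

We use the basic rules of this calculus [5]. Composites of $C^k$ maps are $C^k$, and the chain rule holds. The derivative $f'(x)v=f^{[1]}(x,v,0)$ is linear in $v$. If $f$ is $C^2$, then $f''(x)(v,u)$, the derivative of $f'(\cdot)v$ at $x$ in the direction $u$, is jointly continuous in $(x,v,u)$ and bilinear in $(v,u)$.

Over $\mathbb R$, this definition agrees with the Michal–Bastiani definition by continuous iterated directional derivatives [5, Proposition 7.4]. One direction is restriction to $t=0$. The other is differentiation under the integral in $f^{[1]}(x,v,t)=\int_0^1f'(x+stv)v\,ds$, valid near $t=0$.

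Over $\mathbb C$, a map is $C^\infty$ exactly when it is complex analytic [5, Proposition 7.7]. A real analytic map is, by definition, one that extends to a complex analytic map on an open neighbourhood of its domain in the complexification $E_{\mathbb C}$.

A **Banach subspace** of $E$ is a vector subspace $F$ with a complete norm $\|\cdot\|$ that defines the topology induced by $E$.

## 3. Proof of Theorem A

**Lemma 1.** *Let $F$ be a Banach subspace of a locally convex space $E$, let $U\subseteq E$ be open, and let $k\in\{0,1,\dots,\infty\}$. Suppose that $g\colon U\to F$ is $C^k$ and*
$$\|g(x)-g(y)\|\le\tfrac12\|x-y\|\qquad\text{whenever }x,y\in U\text{ and }x-y\in F.\tag{1}$$
*Then $\theta=\mathrm{id}-g$ is a $C^k$ diffeomorphism of $U$ onto an open subset of $E$. For $k=0$ this means a homeomorphism.*

*Proof.* It suffices to treat finite $k$. We use induction on $k$, for all $E,F,U,g$ at once.

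**The case $k=0$.** If $\theta(x)=\theta(y)$, then $x-y=g(x)-g(y)\in F$, so (1) gives $x=y$. Thus $\theta$ is injective.

Let $a\in U$. Choose an open neighbourhood $W$ of $a$ and a ball $B=\{z\in F:\|z\|\le\rho\}$, with $\rho>0$, such that $W+B\subseteq U$. Shrink $W$ so that $\|g(x)-g(a)\|\le\rho/2$ on $W$. For $x\in W$, condition (1) shows that
$$z\mapsto g(x+z)-g(a)$$
is a contraction of $B$ into itself. Its fixed point $z$ satisfies $\theta(x+z)=x-g(a)$. Hence $\theta(U)$ contains the neighbourhood $W-g(a)$ of $\theta(a)$.

So $\theta(U)$ is open. The same argument applies to every open subset of $U$, so $\theta^{-1}$ is continuous.

**From $k$ to $k+1$.** Let $g$ be $C^{k+1}$. By induction, $V=\theta(U)$ is open and $\eta=\theta^{-1}$ is $C^k$. On $U^{[1]}$, consider the $C^k$ map
$$\Theta(x,v,t)=\bigl(x,\theta^{[1]}(x,v,t),t\bigr)=(x,v,t)-\bigl(0,g^{[1]}(x,v,t),0\bigr).$$
It satisfies the hypothesis of the lemma for the Banach subspace $0\times F\times0$ of $E\times E\times\mathbb K$. Indeed, if $(x,v,t),(x,u,t)\in U^{[1]}$ with $v-u\in F$ and $t\neq0$, then
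$$\|g^{[1]}(x,v,t)-g^{[1]}(x,u,t)\|=\frac{\|g(x+tv)-g(x+tu)\|}{|t|}\le\tfrac12\|v-u\|,$$
and the case $t=0$ follows by continuity. By induction, $\Theta$ is a $C^k$ diffeomorphism onto an open set $\Omega$.

Let $(y,w,t)\in V^{[1]}$ and put $x=\eta(y)$. We claim that $(x,w,t)\in\Omega$. For $t\ne0$ this follows from
$$\Theta\Bigl(x,\frac{\eta(y+tw)-\eta(y)}t,t\Bigr)=(x,w,t).\tag{2}$$
For $t=0$, the slice $\{u\in E:(x,u,0)\in\Omega\}=\theta'(x)E$ is an open vector subspace of $E$, so it is all of $E$. This proves the claim.

Therefore
$$(y,w,t)\mapsto\mathrm{pr}_2\,\Theta^{-1}(\eta(y),w,t)$$
is defined and $C^k$ on all of $V^{[1]}$. By (2), it extends the difference quotient of $\eta$. Hence $\eta$ is $C^{k+1}$. ∎

**Lemma 2.** *Let $F$ be a Banach subspace of $E$. Let $g$ be an $F$-valued $C^r$ map on an open neighbourhood of $0$ in $E$, with $g'(0)=0$. Suppose that $r\ge2$ or $\dim F<\infty$. Then $\mathrm{id}-g$ restricts to a $C^r$ diffeomorphism of an open neighbourhood of $0$ onto an open set.*

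*Proof.* We first find a convex open neighbourhood $U$ of $0$ such that
$$\|g'(x)v\|\le\tfrac12\qquad(x\in U,\ v\in F,\ \|v\|\le1).\tag{3}$$
If $\dim F<\infty$, this follows from continuity of $g'(\cdot)v$ for the finitely many vectors $v$ of a basis of $F$.

If $r\ge2$, continuity of $g''$ at $(0,0,0)$ gives a convex open neighbourhood $W$ of $0$ such that $\|g''(x)(v,u)\|\le1$ for all $x,v,u\in W$. Choose $\delta\in(0,1]$ so that $W$ contains the closed $\delta$-ball of $F$, and put $U=(\delta/2)W$. For $x$ and $v$ as in (3),
$$g'(x)v=\int_0^1g''(sx)(v,x)\,ds=\frac12\int_0^1g''(sx)(\delta v,2x/\delta)\,ds,$$
which has norm at most $\frac12$.

Integrating (3) along segments in $U$ gives (1). Lemma 1 now proves every case except the real analytic one.

In that case, let $\tilde g$ be a complex analytic extension of $g$, with values in the Banach subspace $F_{\mathbb C}$ of $E_{\mathbb C}$. Then $\tilde g'(0)=0$. By the complex case, $\mathrm{id}-\tilde g$ is a complex analytic diffeomorphism of an open neighbourhood $\tilde U$ of $0$ onto an open set. By the smooth case, $\mathrm{id}-g$ maps $U\cap\tilde U$ diffeomorphically onto an open subset of $E$. Its inverse is a restriction of $(\mathrm{id}-\tilde g)^{-1}$, so it is real analytic. ∎

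**Proof of Theorem A.** A submersion is a naive submersion by the chain rule.

For the converse, choose charts centred at a given point and at its image. Then $f$ maps a neighbourhood of $0$ in a locally convex space $E$ to a Banach space $Y$. The map $\pi=f'(0)$ has a continuous linear right inverse $\sigma$. Since $\pi\sigma=\mathrm{id}$, the map $\sigma$ is a topological embedding, so $\sigma(Y)$ is a Banach subspace of $E$.

Apply Lemma 2 to $g=\sigma\circ(\pi-f)$. It shows that
$$\theta=\mathrm{id}-\sigma\circ(\pi-f)$$
is a $C^r$ chart near $0$. Since $\pi\circ\theta=f$, the map $f$ is given by $\pi$ in this chart. ∎

## 4. Parameters and immersions

Lemma 2 also yields the inverse function theorem with parameters quoted in [1], so it can replace that theorem wherever [1] uses it.

**Corollary 3.** *Let $P$ be a locally convex space and $F$ a Banach space, with $r\ge2$ or $\dim F<\infty$. Let $f$ be an $F$-valued $C^r$ map near $0\in P\times F$ whose partial derivative in the $F$ variable at $0$ is invertible. Then $\theta(p,y)=(p,f(p,y))$ is a local $C^r$ diffeomorphism at $0$.*

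*Proof.* The map $L=\theta'(0)$ is block triangular with invertible diagonal entries, so it is a topological linear automorphism. The map $\mathrm{id}-L^{-1}\theta$ takes values in $0\times F$ and has derivative zero at $0$. Apply Lemma 2. ∎

Immersions and naive immersions are defined like their submersion counterparts, with left inverses in place of right inverses. This agrees with [1], because a continuous linear map has a continuous linear left inverse exactly when it is an embedding with complemented image. The usual argument now gives the following.

**Theorem H.** *Suppose that $M$ is a Banach manifold and $r\ge2$, or that $M$ is finite-dimensional. A $C^r$ map $f\colon M\to N$ is an immersion if and only if it is a naive immersion.*

*Proof.* Necessity is the chain rule. For sufficiency, work in centred charts and let $\pi$ be a continuous linear left inverse of $\sigma=f'(0)$. Apply Lemma 2 to $g=\mathrm{id}-\pi\circ f$, with $E=F$ the model space of $M$. It shows that $\pi\circ f$ is a chart near $0$. Using this chart, we may assume that $\pi\circ f=\mathrm{id}$ on the domain $U$ of $f$.

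On $\pi^{-1}(U)$, put $\psi(y)=y-f(\pi y)+\sigma\pi y$. Since $\pi\circ\psi=\pi$, this is a diffeomorphism of $\pi^{-1}(U)$, with inverse $y\mapsto y+f(\pi y)-\sigma\pi y$. Finally, $\psi\circ f=\sigma|_U$. ∎

## 5. Homogeneous spaces

In this section $r\in\{\infty,\omega\}$, as in the corresponding section of [1].

Let $G$ be a $C^r$ Lie group modelled on $E$, and let $H$ be a subgroup that is a split submanifold. Thus there is a topological direct sum decomposition $E=A\oplus B$ such that $H$ corresponds to $B$ in suitable charts. The subgroup $H$ is *Banach* if $B$ is a Banach space, and *co-Banach* if $A$ is.

**Theorem G (without regularity).** *If $H$ is Banach or co-Banach, then $G/H$ has a $C^r$ manifold structure for which the quotient map $q\colon G\to G/H$ is a submersion. If $H$ is also normal, then $G/H$ is a $C^r$ Lie group.*

In the co-Banach case, [1] additionally assumes that $H$ is a regular Lie group. Its proof of both cases uses Eyni's Frobenius theorems (see [8]). Diez and Huebschmann [9, §11.1] treat subgroups of finite dimension or finite codimension through a local product decomposition. We follow that approach and obtain the decomposition from Lemma 2. Step 2 below is the classical construction of the quotient.

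*Proof.* Identify an open identity neighbourhood $O\subseteq G$ with an open subset of $E$, so that $e=0$ and $H\cap O=B\cap O$.

**Step 1: multiplication $m(a,b)=ab$, from $(A\cap O)\times(B\cap O)$ to $G$, is a local diffeomorphism at $(0,0)$.**

This step does not use that $H$ is a subgroup. Passing to the opposite group exchanges the roles of $A$ and $B$, so we may assume that $B$ is Banach. Let $\pi\colon E\to B$ be the projection along $A$. For $x\in O$ and $b\in B\cap O$ with $xb^{-1}\in O$, put
$$\theta(x,b)=\bigl(x,\ \pi x-\pi(xb^{-1})\bigr).$$
Since $xe^{-1}=x$ and $xx^{-1}=e$, the derivative of $(x,y)\mapsto xy^{-1}$ at $(0,0)$ is $(u,v)\mapsto u-v$. Hence $\theta'(0,0)=\mathrm{id}$. Also, $\mathrm{id}-\theta$ takes values in $0\times B$. By Lemma 2, $\theta$ is a diffeomorphism of an open neighbourhood $W$ of $(0,0)$ onto an open subset of $E\times B$.

For $(x,b)\in W$ we have
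$$xb^{-1}\in A\iff\theta(x,b)=(x,\pi x).$$
Consequently, $m$ maps the open neighbourhood
$$D=\{(a,b)\in(A\cap O)\times(B\cap O):(ab,b)\in W\}$$
of $(0,0)$ bijectively onto the open set $\{x\in O:(x,\pi x)\in\theta(W)\}$. Its inverse is the $C^r$ map
$$x\mapsto\bigl(x\beta(x)^{-1},\beta(x)\bigr),\qquad\text{where }\beta(x)=\mathrm{pr}_2\,\theta^{-1}(x,\pi x).$$

**Step 2: the quotient.**

Choose open neighbourhoods $S\subseteq A\cap O$ and $T\subseteq B\cap O$ of $0$ such that $m\colon S\times T\to ST$ is a diffeomorphism onto an open set. Since $T$ is open in $H$, we may shrink $S$ so that $S^{-1}S\cap H\subseteq T$.

Suppose that $s,s'\in S$ and $sH=s'H$. Then $t=s^{-1}s'$ lies in $T$ and $m(s,t)=m(s',e)$, so $s=s'$. Thus
$$p\colon SH\to S,\qquad p(sh)=s,$$
is well defined. For every open $S'\subseteq S$, the set $S'H=\bigcup_{h\in H}S'Th$ is open. On $STh$ we have $p(x)=\mathrm{pr}_1\,m^{-1}(xh^{-1})$, so $p$ is $C^r$.

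Give $G/H$ the quotient topology. It is Hausdorff because $H$, being a locally closed subgroup, is closed. By the preceding paragraph, the maps
$$\kappa_g\colon S\to G/H,\qquad s\mapsto gsH\qquad(g\in G)$$
are continuous, injective and open. Their images cover $G/H$. The transition maps $\kappa_{g_2}^{-1}\kappa_{g_1}(s)=p(g_2^{-1}g_1s)$ are $C^r$, so we obtain an atlas modelled on $A$.

The map $(s,t)\mapsto gst$ parametrizes a neighbourhood of $g$ in $G$, and $q(gst)=\kappa_g(s)$. In these coordinates $q$ is the projection $A\times B\to A$. Hence $q$ is a submersion.

Finally, $q$ has the local $C^r$ sections $\tau_g(\kappa_g(s))=gs$. If $H$ is normal, the map $(y,z)\mapsto yz^{-1}$ on $G/H$ is locally given by $q\bigl(\tau_{g_1}(y)\tau_{g_2}(z)^{-1}\bigr)$. It is therefore $C^r$, and $G/H$ is a Lie group. ∎
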